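\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem*{mainthm}{\sc Main Theorem}
\newtheorem{prp}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{defi}[thm]{\sc Definition}
\newtheorem{problem}{\sc Problem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\smallfrown}}

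\begin{document}

\begin{center}
{\Large\sc There may be a $k$-arrow ultrafilter\\[0.6ex] but no $(k+1)$-arrow ultrafilter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
For every $k\geq 3$ we construct a model of $\mathfrak b=\mathfrak c=\aleph_2$ with a $k$-arrow ultrafilter but no $(k+1)$-arrow ultrafilter. More generally, we determine all implications between the existence statements for ultrafilters defined by homomorphism ideals of graphs of bounded clique number. We also show that the Laver and Mathias models contain arrow $P$-points, and hence Hausdorff ultrafilters, although $\mathfrak b=\mathfrak c$ does not imply that Hausdorff ultrafilters exist.}
\end{quote}

\begin{quote}
{\small {\bf key-words\/}: arrow ultrafilter, Hausdorff ultrafilter, $P$-point, Laver property, Laver forcing, Mathias forcing, iterated proper forcing\\
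{\bf 2020 Mathematics Subject Classification\/}: {\bf 03E35}\ 03E05\ 03E17\ 05C55}
\end{quote}

\section{Introduction}

In \cite{BT}, Baumgartner and Taylor introduced a hierarchy of weakenings of the notion of a Ramsey ultrafilter. An ultrafilter $\U$ is \emph{$k$-arrow} if every graph on $\omega$ without a clique of size $k$ has an independent set in $\U$, and it is \emph{arrow} if it is $k$-arrow for all finite $k$. They showed that under \textsf{CH} there is, for each $k\geq3$, a $k$-arrow $P$-point which is not $(k+1)$-arrow (see also \cite{DMT}). Every $3$-arrow ultrafilter is \emph{Hausdorff}, that is, $f(\U)=g(\U)$ holds only if $f$ and $g$ agree on a set in $\U$. Answering a question of Di Nasso and Forti~\cite{DNF}, Cancino-Manr\'iquez~\cite{Can1} proved that there may be no Hausdorff ultrafilters. So these classes can all be nonempty, and they can all be empty. This leaves open whether the existence of an ultrafilter on one level of the hierarchy implies the existence of one on the next. We show that it never does. The proof applies to any two classes of ultrafilters that are defined by graphs in this way, and it shows that the existence statements can be separated unless one class is contained in the other for a finite combinatorial reason.

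The same method applies to the Laver and Mathias models. These contain no $Q$-points (see Miller~\cite{Mil}), and hence no Ramsey ultrafilters. We show that both contain an arrow $P$-point. To our knowledge, it was not known whether they contain even a Hausdorff ultrafilter. The closest earlier results concern the Miller model, where Hausdorff ultrafilters exist by Bartoszy\'nski and Shelah~\cite{BS}; see Cancino-Manr\'iquez~\cite{Can2} for a generalization.

The strategy of destroying an ultrafilter at an intermediate stage, in a way that no later forcing with the Laver property can undo, goes back to \cite{Mil}. We take two further techniques from Halbeisen, Horvath and Shelah~\cite{HHS} and Halbeisen, Horvath and \"Ozalp~\cite{HHO}. The surviving ultrafilter is built as an increasing union along the iteration, and names are first decided up to the last entry of a node and then stabilized over its successors (compare Lemma~\ref{lem:intervals} with \cite[Lemma~2.7]{HHO}). Our forcing is a tree forcing with norms in the style of Ros{\l}anowski and Shelah~\cite{RS}, and may be seen as a Laver-type relative of the forcing in \cite{Can1}.

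\section{A Model with a $k$-Arrow but No $(k+1)$-Arrow Ultrafilter}

\begin{mainthm}
Let $k\geq 3$. It is consistent with $\mathfrak b=\mathfrak c=\aleph_2$ that there is a $k$-arrow $P$-point but no $(k+1)$-arrow ultrafilter.
\end{mainthm}

We obtain this as an instance of Theorem~\ref{thm:general} below. All ultrafilters are nonprincipal ultrafilters on $\omega$, all graphs are simple, and $L\res F$ is the subgraph of $L$ induced on $F$.

\begin{defi}
A \emph{graph class} is a class $\C$ of finite graphs such that
\begin{itemize}
\item $\C$ is closed under disjoint unions,
\item every finite graph with a homomorphism into a member of $\C$ is in $\C$,
\item $K_2\in\C$, and $K_m\notin\C$ for some $m$.
\end{itemize}
A \emph{$\C$-graph} is a graph whose finite subgraphs all lie in $\C$. An ultrafilter is a \emph{$\C$-ultrafilter} if it contains an independent set for every $\C$-graph on $\omega$.
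\end{defi}

Let $\K_k$ be the class of finite $K_k$-free graphs, where $k\geq3$. The $\K_k$-ultrafilters are the $k$-arrow ultrafilters. A Ramsey ultrafilter is a $\C$-ultrafilter for every $\C$.

The \emph{cut of $Y$ by $X$} is the complete bipartite graph between $Y\cap X$ and $Y\setminus X$. It is a $\C$-graph for every $\C$. Its independent sets are the subsets of $Y$ that are contained in $X$ or disjoint from $X$.

\begin{defi}
Let $\C$ be a graph class and $L$ a finite graph. We always have $\rk_\C(L)\geq0$, and $\rk_\C(L)\geq1$ if and only if $L$ has an edge. For $r\geq1$, we let $\rk_\C(L)\geq r+1$ if and only if every $\Gamma\in\C$ on the vertex set of $L$ has an independent set $F$ with $\rk_\C(L\res F)\geq r$.
\end{defi}

By induction on $r$, $\rk_\C(L\res F)\geq r$ implies $\rk_\C(L)\geq r$. Hence $\rk_\C(L)\geq r+1$ implies $\rk_\C(L)\geq r$. If $\Gamma$ has an edge, then $F$ is a proper subset of the vertex set. So there is a largest $r$ with $\rk_\C(L)\geq r$, and this is the \emph{rank} $\rk_\C(L)$.

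\begin{thm}\label{thm:general}
Let $\C$ be a graph class. There is a forcing extension in which $\mathfrak b=\mathfrak c=\aleph_2$, some $P$-point is a $\C$-ultrafilter, and the following are equivalent for every graph class $\D$:
\begin{enumerate}[label=(\alph*)]
\item There is a $\D$-ultrafilter.
\item Every $\C$-ultrafilter is a $\D$-ultrafilter.
\item $\rk_\C$ is bounded on $\D$.
\end{enumerate}
\end{thm}

Condition (c) is absolute, and we will see that it implies (b) in \textsf{ZFC}. Thus one can force that there is a $\C$-ultrafilter but no $\D$-ultrafilter if and only if (c) fails. We start with the combinatorial facts.

\begin{lem}\label{lem:limit}
Let $\E$ be a $\C$-ultrafilter and $X\in[\omega]^\omega$. For $n\in X$, let $\Gamma_n\in\C$ have vertex set $n$. Then there are $X'\in[X]^\omega$ and $B\in\E$ such that $B\cap n$ is independent in $\Gamma_n$ for all $n\in X'$.
\end{lem}

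\begin{proof}
By compactness, there are a graph $\Gamma$ on $\omega$ and $n_0<n_1<\dots$ in $X$ such that $\Gamma_{n_{e+1}}\res n_e=\Gamma\res n_e$ for all $e$. Then $\Gamma$ is a $\C$-graph. Let $P$ be the set of even or the set of odd numbers, chosen so that $\bigcup_{e\in P}[n_e,n_{e+1})\notin\E$. Take a $\Gamma$-independent $B\in\E$ disjoint from this union. For $e\in P$ we have $B\cap n_{e+1}\subseteq n_e$, so $X':=\{n_{e+1}:e\in P\}$ works.
\end{proof}

\begin{lem}\label{lem:bounded}
If $\rk_\C$ is bounded on $\D$, then every $\C$-ultrafilter is a $\D$-ultrafilter.
\end{lem}

\begin{proof}
Let $\E$ be a $\C$-ultrafilter and $L$ a $\D$-graph on $\omega$. Let $r$ be least such that some $A\in\E$ satisfies $\rk_\C(L\res F)\leq r$ for all finite $F\subseteq A$. Suppose that $r\geq1$. For each $n$ there is a graph $\Gamma_n\in\C$ on $A\cap n$ such that $\rk_\C(L\res F)<r$ for all $\Gamma_n$-independent $F\subseteq A\cap n$. Add isolated vertices to $\Gamma_n$ and let $B$ be given by Lemma~\ref{lem:limit}. Then $A\cap B$ contradicts the minimality of $r$. Hence $r=0$, and $A$ is independent in $L$.
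\end{proof}

The next lemma uses the theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}: for all finite ordered $K_k$-free graphs $A$ and $B$ there is a finite ordered $K_k$-free graph $C$ such that, for every $2$-coloring of the induced copies of $A$ in $C$, some induced copy of $B$ has all its copies of $A$ in one color.

\begin{lem}\label{lem:NR}
If $k\geq3$ and $\K_k\not\subseteq\C$, then $\rk_\C$ is unbounded on $\K_k$.
\end{lem}

\begin{proof}
Fix $m$ with $K_m\notin\C$, and $H_1\in\K_k\setminus\C$. By adding isolated vertices, we may assume that $H_1$ has an independent set of size $m$. Given $H_r\in\K_k$, apply the Ne\v{s}et\v{r}il--R\"odl theorem twice, with $A$ an edge and with $A$ a non-edge. This gives $H_{r+1}\in\K_k$ with the following property: for every graph $\Gamma$ on its vertex set, there is an induced copy of $H_r$ such that $\Gamma$ contains all or none of its edges, and all or none of its non-edges.

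Each $H_r$ contains an induced copy of $H_1$. So if $\Gamma\in\C$, the answer is ``none'' in both cases, since $\Gamma$ contains neither $H_1$ nor $K_m$. The copy of $H_r$ is then $\Gamma$-independent. As $H_1$ has an edge, induction gives $\rk_\C(H_r)\geq r$.
\end{proof}

Hence the Main Theorem is the case $\C=\K_k$, $\D=\K_{k+1}$ of Theorem~\ref{thm:general}. We now turn to the forcing.

\begin{defi}
A \emph{tree} is a nonempty set $p$ of finite strictly increasing sequences of natural numbers, closed under initial segments, such that for every $t\in p$ the set $\suc_p(t):=\{n:t\cat n\in p\}$ is a singleton or infinite. In the second case, $t$ \emph{splits}. We write $p_t$ for the tree of nodes of $p$ comparable with $t$, and $\max t$ for the last entry of $t$, with $\max\emptyset:=0$.

A \emph{thinning} of $p$ is a tree $q\subseteq p$ such that every node of $q$ which splits in $p$ also splits in $q$. A \emph{front} of $p$ is a set of pairwise incomparable nodes that meets every infinite branch.
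\end{defi}

\begin{lem}\label{lem:thin}
Let $p$ be a tree.
\begin{enumerate}[label=(\roman*)]
\item If a front $A$ of $p$ is colored with finitely many colors, then $A\cap q$ is monochromatic for some thinning $q$ of $p$.
\item For each splitting node $u$ and $n\in\suc_p(u)$, let $T(u,n)$ be a nonempty finite interval, such that $\min T(u,n)\to\infty$ as $n\to\infty$. Let $\E$ be an ultrafilter. Then there is a thinning $q$ of $p$ such that the intervals $T(u,n)$ with $u\cat n\in q$ are pairwise disjoint and their union is not in $\E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By well-founded recursion, give each node below $A$ the color of its only successor, or a color shared by infinitely many of its successors. At these nodes, keep only the successors of that color.

(ii) List the pairs $\langle u,e\rangle$, where $u$ splits and $e\in\omega$, in order type at most $\omega$. Going through the list, choose $n(u,e)\in\suc_p(u)$ such that $T(u,n(u,e))$ lies above all intervals chosen earlier. For one of the two parities of $e$, the union of the corresponding intervals is not in $\E$. At each $u$, keep only the successors $n(u,e)$ with $e$ of this parity.
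\end{proof}

\begin{defi}
Assume that $\rk_\C$ is unbounded on $\D$, and let $c_l:=(l+1)2^l$. Fix a partition of $\omega$ into consecutive intervals $M_l=[m_l,m_{l+1})$ and graphs $L_l\in\D$ on $M_l$ with $\rk_\C(L_l)\geq(l+1)c_l$. For nonempty $F\subseteq M_l$, put
\[\nu(F):=\rk_\C(L_l\res F)/c_l .\]
A condition in $\Q=\Q(\C,\D)$ is a tree $p$ with a node, its \emph{root}, which is comparable with all nodes of $p$ and whose length is one of the $m_l$. The nodes of $p$ that extend the root, possibly improperly, and whose length is one of the $m_l$ are its \emph{base nodes}. We require:
\begin{itemize}
\item For each base node $s$, say of length $m_l$, there is a nonempty $F^p_s\subseteq M_l$ such that a node $t\supseteq s$ of $p$ with $|t|\in M_l$ splits if and only if $|t|\in F^p_s$.
\item For each infinite branch $x$ of $p$, we have $\nu(F^p_{x\res m_l})\to\infty$ as $l\to\infty$.
\end{itemize}
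The order is inclusion. We call $p$ \emph{$r$-large} if $\nu(F^p_s)\geq r$ for all base nodes $s$. If $u\cat n\in p$, then $u[n]$ denotes the shortest splitting node of $p$ that has $u\cat n$ as an initial segment. The generic real $\eta$ is the union of the roots of the conditions in the generic filter.
\end{defi}

The tree of all increasing sequences is a condition. A thinning of a condition is a condition, with the same sets $F_s$ and the same nodes $u[n]$. For all $p$ and $r$ there are arbitrarily long base nodes $s$ such that $p_s$ is $r$-large, since otherwise we could build a branch violating the second requirement. If $A$ is a front of $p$ consisting of base nodes, then $\{p_s:s\in A\}$ is predense below $p$.

\begin{lem}\label{lem:front}
Let $p\in\Q$ be $r$-large and let $O\subseteq\Q$ be open dense. Then there are an $r$-large $q\leq p$ with the same root and a front $A$ of $q$, consisting of base nodes other than the root, such that $q_s$ is an $(r+1)$-large member of $O$ for every $s\in A$.
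\end{lem}

\begin{proof}
Call a base node $s$ of $p$ other than the root \emph{good} if it is the root of an $(r+1)$-large $p^s\leq p$ in $O$. We assign ordinal heights to some nodes of $p$. Good nodes have height $0$. A node without a smaller height has height $\alpha$ if its only successor has, or infinitely many of its successors have, height less than $\alpha$.

Suppose that the root has no height. By keeping only successors without a height, we get a thinning $p'$ of $p$ with no good nodes. Take $p''\leq p'$ in $O$ and a base node $s$ of $p''$, other than its root, such that $p''_s$ is $(r+1)$-large. Then $s$ is good, a contradiction.

So the root has a height. Starting from the root, keep only successors of smaller height until a good node $s$ is reached, and from there on follow $p^s$. Let $q$ be the resulting tree and $A$ the set of good nodes at which this process stops. Then $A$ is a front of $q$, and the base nodes $s$ strictly below $A$ satisfy $F^q_s=F^p_s$. Hence $q$ is as required.
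\end{proof}

\begin{lem}\label{lem:basic}
$\Q$ is proper and adds a dominating real. Moreover, the following hold for every condition $p$.
\begin{enumerate}
\item[(D)] Suppose that $X_t$ is a finite set for each increasing sequence $t$, and that $\tau_i$, $i\in\omega$, are names with $p\Vdash\tau_i\in X_{\eta\res i}$. Then there are $q\leq p$ and $x_t\in X_t$, for $t\in q$, such that $q\Vdash\forall i:\tau_i=x_{\eta\res i}$.
\item[(S)] Suppose that for each splitting node $t$ of $p$, the family $\X_t$ is open dense in $([\suc_p(t)]^\omega,\subseteq)$. Then there is $q\leq p$ such that $\suc_q(t)\in\X_t$ for each splitting node $t$ of $q$.
\end{enumerate}
\end{lem}

\begin{proof}
For (S), take a suitable thinning. Given $f\in\omega^\omega$, (S) lets us arrange that $\min\suc_q(t)>f(l)$ whenever $t$ splits and $|t|\in M_l$. Hence $l\mapsto\eta(m_{l+1})$ is dominating.

Let $N$ be a countable elementary submodel of a large $H_\chi$ containing $p$ and the parameters of $\Q$. Let $\langle O_n:n\in\omega\rangle$ list the open dense sets in $N$. We construct conditions $q^n$ with fronts $A_n$ of base nodes, such that $q^n_s$ is $n$-large and lies in $N$ for each $s\in A_n$. Let $q^0:=p$, and let $A_0$ consist of its root. To get $q^{n+1}$, apply Lemma~\ref{lem:front} inside $N$ to $O_n$ and to each $q^n_s$ with $s\in A_n$, and take the union of the resulting trees. Let $A_{n+1}$ be the union of the resulting fronts.

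Put $q:=\bigcap_n q^n$. Each $A_n$ is a front of $q$, and $\nu(F^q_s)\geq n$ for all base nodes $s$ in or above $A_n$. So $q$ is a condition. For $s\in A_{n+1}$ we have $q_s\leq q^{n+1}_s\in O_n\cap N$. Hence $q$ is $N$-generic, and $\Q$ is proper.

For (D), choose $N$ so that it contains the names $\tau_i$. For each $i$, some $A_n$ consists of nodes $s$ of length at least $i$ such that $q_s$ decides $\tau_i$. We now thin out $q$ in $\omega$ steps. In step $i$, for each node $t$ of length $i$ in the current tree, we use Lemma~\ref{lem:thin}(i) above $t$ to make all remaining nodes of that front above $t$ decide the same value $x_t\in X_t$. Step $i$ changes only the successor sets of nodes of length at least $i$. So the intersection of these trees is a thinning of $q$, and it satisfies (D).
\end{proof}

A forcing extension $\W$ of $\V$ has the \emph{Laver property} over $\V$ if for every sequence $\langle X_i:i\in\omega\rangle\in\V$ of finite sets and every $g\in\W\cap\prod_iX_i$, there is $\langle C_i:i\in\omega\rangle\in\V$ with $g(i)\in C_i\subseteq X_i$ and $|C_i|\leq2^i$ for all $i$. It is standard that $2^i$ may be replaced by any positive function in $\V$ that tends to infinity.

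\begin{lem}\label{lem:laver}
$\Q$ has the Laver property.
\end{lem}

\begin{proof}
Let $p\Vdash\dot g\in\prod_jX_j$, where the $X_j$ are finite. By (D), there are $q\leq p$ and sequences $y_t$ such that $q$ forces $\dot g\res\max t=y_t$ for all $t\subseteq\eta$. By (S), we may assume that for each splitting node $u$, the sequences $y_{u\cat n}$ converge to some $z_u\in\prod_jX_j$ as $n\to\infty$ in $\suc_q(u)$. Let $a(u,n)\leq n$ be maximal such that $y_{u\cat n}$ and $z_u$ agree below $a(u,n)$. By Lemma~\ref{lem:thin}(ii), we may assume that the intervals $T(u,n):=[a(u,n),\max u[n]]$ are pairwise disjoint.

Let $u_0$ be the first splitting node of $q$. If $j<\max u_0$, then $q$ decides $\dot g(j)$. Otherwise, in any extension by a generic filter containing $q$, there is a splitting node $u$ with $u\cat n\subseteq\eta$ and $\max u\leq j<\max u[n]$. Either $j<a(u,n)$ and $g(j)=z_u(j)$, or $j\in T(u,n)$ and $g(j)=y_{u[n]}(j)$. There are at most $2^{j+1}$ nodes $u$ with $\max u\leq j$, and at most one pair with $j\in T(u,n)$. So $q$ leaves at most $2^{j+1}+1$ possible values for $\dot g(j)$.
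\end{proof}

Theorem~\ref{thm:general} rests on the following two propositions. In both, $G$ is $\Q(\C,\D)$-generic over $\V$.

\begin{prp}\label{prp:destroy}
Let $\E$ be an ultrafilter of $\V$, and let $\W$ have the Laver property over $\V[G]$. Then in $\W$, no $\D$-ultrafilter extends $\E$.
\end{prp}

\begin{prp}\label{prp:extend}
Let $\bar\E=\langle\E_i:i\in\omega\rangle\in\V$ be a sequence of $\C$-ultrafilters of $\V$. In $\V[G]$ there are a filter $\F=\F(\bar\E)$, containing the cofinite sets, and a partition of $\omega$ into finite intervals $J_l$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\langle X_n:n\in\omega\rangle\in\V$ and each $X_n$ belongs to all but finitely many $\E_i$, then $\F$ contains a pseudo-intersection of the $X_n$. In particular, it contains each $X_n$.
\item If $\W$ has the Laver property over $\V[G]$ and $\R$ is a Ramsey ultrafilter of $\W$, then $\F$ and the sets $\bigcup_{l\in H}J_l$ for $H\in\R$ generate a $\C$-ultrafilter $\F*\R$ of $\W$.
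\end{enumerate}
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
After a preliminary forcing, we may assume \textsf{CH}. We use a countable support iteration of length $\omega_2$ of proper forcings of size $\mathfrak c$ with the Laver property, and write $\V_\alpha$ for the model at stage $\alpha$. We need the following standard facts about such iterations (see \cite{Abr}, \cite[Section~6.3]{BJ} and \cite[Lemma~5.10]{BlSh}).
\begin{itemize}
\item The iteration is proper and $\aleph_2$-c.c., and \textsf{CH} holds in $\V_\alpha$ for $\alpha<\omega_2$.
\item If $\delta\leq\omega_2$ has uncountable cofinality, then every real of $\V_\delta$ lies in some $\V_\alpha$ with $\alpha<\delta$.
\item If $\alpha\leq\beta\leq\omega_2$, then $\V_\beta$ has the Laver property over $\V_\alpha$.
\item If $\U\in\V_{\omega_2}$ is a set of reals, then $\U\cap\V_\delta\in\V_\delta$ for all $\delta$ of cofinality $\omega_1$ in some club subset of $\omega_2$.
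\end{itemize}

Partition $\{\delta<\omega_2:\operatorname{cf}\delta=\omega_1\}$ into stationary sets $S_{\alpha,\zeta}$, for $\alpha<\omega_2$ and $\zeta<\omega_1$. Graph classes are coded by reals. So in $\V_\alpha$ we can list, possibly with repetitions, the graph classes on which $\rk_\C$ is unbounded as $\langle\D^\alpha_\zeta:\zeta<\omega_1\rangle$. There are such classes by Lemma~\ref{lem:NR}. At a stage $\delta\in S_{\alpha,\zeta}$ with $\delta\geq\alpha$ we force with $\Q(\C,\D^\alpha_\zeta)$, and at all other stages with $\Q(\C,\D^0_0)$. Each iterand adds a dominating real, so $\mathfrak b=\mathfrak c=\aleph_2$ holds in $\V_{\omega_2}$.

To see that (a) implies (c), let $\U,\D\in\V_{\omega_2}$ be an ultrafilter and a graph class on which $\rk_\C$ is unbounded. Then $\D=\D^\alpha_\zeta$ for some $\alpha$ and $\zeta$. By the chain condition, $S_{\alpha,\zeta}$ remains stationary, so it contains some $\delta\geq\alpha$ with $\U\cap\V_\delta\in\V_\delta$. By Proposition~\ref{prp:destroy}, applied over $\V_\delta$, the ultrafilter $\U$ is not a $\D$-ultrafilter.

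By Lemma~\ref{lem:bounded}, (c) implies (b). It remains to find a $P$-point which is a $\C$-ultrafilter, as this also shows that (b) implies (a).

We construct sequences $\bar\E^\alpha\in\V_\alpha$ of $\C$-ultrafilters of $\V_\alpha$ such that the filters $\F_\alpha:=\F(\bar\E^\alpha)\in\V_{\alpha+1}$ increase with $\alpha$. The recursion is carried out on names, so that $\langle\F_\beta:\beta<\alpha\rangle\in\V_\alpha$. At stage $\alpha<\omega_2$, use \textsf{CH} to fix a Ramsey ultrafilter $\R$ of $\V_\alpha$.
\begin{itemize}
\item If $\alpha=0$, let $\E^\alpha_i:=\R$ for all $i$.
\item If $\alpha=\beta+1$, let $\E^\alpha_i:=\F_\beta*\R$ for all $i$.
\item If $\operatorname{cf}\alpha=\omega$, fix an increasing sequence $\langle\beta_i:i\in\omega\rangle$ cofinal in $\alpha$, and let $\E^\alpha_i:=\F_{\beta_i}*\R$.
\item If $\operatorname{cf}\alpha=\omega_1$, let $\E^\alpha_i:=\bigcup_{\beta<\alpha}\F_\beta$ for all $i$.
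\end{itemize}
In the second and third case, we get $\C$-ultrafilters of $\V_\alpha$ by Proposition~\ref{prp:extend}(ii). In the last case, each subset of $\omega$ and each $\C$-graph on $\omega$ in $\V_\alpha$ lies in some $\V_{\beta+1}$ with $\beta<\alpha$. By Proposition~\ref{prp:extend}(i), $\F_{\beta+1}$ includes the $\C$-ultrafilter $\E^{\beta+1}_0$ of $\V_{\beta+1}$. So the union is a $\C$-ultrafilter of $\V_\alpha$. In every case, each member of an earlier $\F_\beta$ belongs to all but finitely many $\E^\alpha_i$, and therefore to $\F_\alpha$.

As in the last case, $\U:=\bigcup_{\alpha<\omega_2}\F_\alpha$ is a $\C$-ultrafilter of $\V_{\omega_2}$. Any $\omega$-sequence of members of $\U$ lies in some $\V_{\beta+1}$. Its terms then belong to $\E^{\beta+1}_0$, so they have a pseudo-intersection in $\F_{\beta+1}$. Hence $\U$ is a $P$-point.
\end{proof}

The two propositions are proved through three lemmas. For the rest of this section, $G$ is $\Q$-generic over $\V$, and $\W$ has the Laver property over $\V[G]$. For $i\in\omega$ and $p\in G$, let
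\[
I_i:=[\max(\eta\res i),\eta(i)),\qquad J_l:=\bigcup_{i\in M_l}I_i,\qquad S(p):=\{i:\eta\res i\text{ splits in }p\}.
\]
The intervals $I_i$ partition $\omega$. The set $S(p)\cap M_l$ is empty if $m_l$ is less than the length of the root of $p$, and is equal to $F^p_{\eta\res m_l}$ otherwise. If $q\leq p$, then $S(q)\subseteq S(p)$.

\begin{lem}\label{lem:labels}
Let $\langle\A_l:l\in\omega\rangle\in\W$, where $\A_l\subseteq\C$ consists of at most $l+1$ graphs on $M_l$. Then there is a $1$-large $p\in G$ such that, for all $l$, the set $S(p)\cap M_l$ is independent in every member of $\A_l$.
\end{lem}

\begin{proof}
The Laver property gives, in $\V[G]$, at most $2^l$ candidates for each $\A_l$. Replacing $\A_l$ by their union, we may assume that the sequence lies in $\V[G]$ and that $|\A_l|\leq c_l$. We fix a name for it and argue by density.

By (D), any condition has an extension $q$ for which there are sets $\A_s$, for the base nodes $s$ of $q$, such that $q$ forces $\A_l=\A_s$ whenever $s=\eta\res m_l$. We may assume that $q$ is $2$-large. Applying the definition of rank at most $c_l$ times, we find $F'_s\subseteq F^q_s$ which is independent in every member of $\A_s$ and satisfies $\nu(F'_s)\geq\nu(F^q_s)-1$. At each node $t\supseteq s$ with $|t|\in F^q_s\setminus F'_s$, keep a single successor. The result is a $1$-large condition $p\leq q$ with $F^p_s=F'_s$ for all its base nodes $s$, and it forces the conclusion.
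\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:destroy}]
Define a graph $\Gamma$ on $\omega$ by joining all of $I_i$ to all of $I_{i'}$ whenever $\{i,i'\}$ is an edge of some $L_l$. Each finite subgraph of $\Gamma$ has a homomorphism into a disjoint union of finitely many $L_l$, so $\Gamma$ is a $\D$-graph. Let $Z\in\W$ be independent in $\Gamma$. We show that $Z$ is disjoint from a member of $\E$.

Let $\Lambda:=\{i:Z\cap I_i\neq\emptyset\}$, so that $\Lambda\cap M_l$ is independent in $L_l$. Let $p\in G$ be given by Lemma~\ref{lem:labels} for the cuts of the $M_l$ by $\Lambda$. Each $S(p)\cap M_l$ is contained in $\Lambda$ or disjoint from it. If it is nonempty, then it spans an edge of $L_l$, because $p$ is $1$-large. Hence $S(p)\cap\Lambda=\emptyset$.

By Lemma~\ref{lem:thin}(ii) and genericity, there are $q\leq p$ in $G$ and $B\in\E$ such that $B$ is disjoint from $[n,\max u[n]]$ whenever $u$ splits in $q$ and $u\cat n\in q$. Let $u_0\subsetneq u_1\subsetneq\dots$ be the splitting nodes of $q$ along $\eta$, and let $n_j:=\eta(|u_j|)$, so that $u_{j+1}=u_j[n_j]$. We may assume that $\min B>\max u_0$. The intervals $I_{|u_j|}=[\max u_j,n_j)$ and $[n_j,\max u_{j+1}]$ cover all numbers above $\max u_0$. Therefore
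\[B\subseteq\bigcup_{i\in S(q)}I_i\subseteq\bigcup_{i\in S(p)}I_i,\]
and the last set is disjoint from $Z$.
\end{proof}

Now let $\bar\E$ be as in Proposition~\ref{prp:extend}. A \emph{guide} is a family $\bar B=\langle B_t\rangle_t\in\V$, indexed by the finite increasing sequences, with $B_t\in\E_{|t|}$ for all $t$. We let $\F$ be generated by the cofinite sets and the sets
\[Y(p,\bar B):=\bigcup_{i\in S(p)}\bigl(B_{\eta\res i}\cap I_i\bigr),\qquad p\in G,\ \bar B\text{ a guide}.\]
These sets form a downward directed family, since $G$ is a filter and guides can be intersected termwise. Given $p\in G$ and $\bar B$, by (S) there is $q\leq p$ in $G$ such that $B_t$ meets $[\max t,n)$ whenever $t$ splits in $q$ and $n\in\suc_q(t)$. As $S(q)$ meets all but finitely many $M_l$, it follows that
\begin{equation}\label{eq:meets}
\text{every member of $\F$ meets all but finitely many $J_l$.}
\end{equation}

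\begin{lem}\label{lem:intervals}
Let $b\in\V$ assign a natural number to each finite increasing sequence. Let $\langle\A_i:i\in\omega\rangle\in\W$, where $\A_i\subseteq\C$ consists of at most $b(\eta\res i)$ graphs on $I_i$. Then there is $Y\in\F$ such that, for all $i$, the set $Y\cap I_i$ is independent in every member of $\A_i$.
\end{lem}

\begin{proof}
By the Laver property, we may enlarge the $\A_i$ so that the sequence lies in $\V[G]$, at the price of replacing $b(t)$ by $2^{|t|}b(t)$. By adding isolated vertices, regard the members of $\A_i$ as graphs on $\eta(i)$. List them in a sequence of length $b(\eta\res i)$, padding with edgeless graphs.

Again we argue by density. Given $\eta\res(i+1)$, there are only finitely many possibilities for this list. So by (D), any condition has an extension $q$ for which there are graphs $\Gamma^j_{t,n}\in\C$ on $n$, for $t\cat n\in q$ and $j<b(t)$, such that
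\[q\Vdash\text{``if }t\cat n\subseteq\eta\text{, then }\A_{|t|}\subseteq\{\Gamma^j_{t,n}:j<b(t)\}\text{''}.\]
For a splitting node $t$ of $q$, let $\X_t$ consist of the infinite $X\subseteq\suc_q(t)$ for which there is $B\in\E_{|t|}$ such that $B\cap n$ is independent in $\Gamma^j_{t,n}$ for all $n\in X$ and $j<b(t)$. This family is open. It is dense by $b(t)$ applications of Lemma~\ref{lem:limit}; here we use that $b(t)$ does not depend on $n$.

Let $p\leq q$ be given by (S). If $t$ splits in $p$, let $B_t$ witness that $\suc_p(t)\in\X_t$. For all other $t$, let $B_t:=\omega$. Then $p$ forces that $Y(p,\bar B)$ is as required.
\end{proof}

\begin{lem}\label{lem:blocks}
For every $\C$-graph $\Gamma\in\W$ on $\omega$ there is $Y\in\F$ such that, for all $l$, the set $Y\cap J_l$ is independent and all its elements have the same neighbors below $l$.
\end{lem}

\begin{proof}
First apply Lemma~\ref{lem:intervals} to the graphs $\Gamma\res I_i$ together with the cuts of $I_i$ by the neighborhoods of the points $x\leq\max(\eta\res i)$. We get $Y_1\in\F$ such that $Y_1\cap I_i$ is independent, and each $x\leq\max(\eta\res i)$ is adjacent to all or to none of its elements. This covers all $x$ in earlier intervals, and also all $x<i$.

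Next, for $i\in M_l$ and each $i'\in M_l$, consider the cut of $I_i$ by the set of points with a neighbor in $Y_1\cap I_{i'}$. These are at most $|M_l|$ graphs on $I_i$. By Lemma~\ref{lem:intervals}, there is $Y_2\subseteq Y_1$ in $\F$ such that each $Y_2\cap I_i$ is independent in all of them.

Let $\Delta_l$ be the graph on $M_l$ in which $i<i'$ are adjacent if and only if $\Gamma$ has an edge between $Y_2\cap I_i$ and $Y_2\cap I_{i'}$. In that case every $x\in Y_2\cap I_i$ has a neighbor in $Y_1\cap I_{i'}$, by the choice of $Y_2$. So $x$ is adjacent to all of $Y_1\cap I_{i'}$, by the choice of $Y_1$. By picking one point from each nonempty $Y_2\cap I_i$, we see that $\Delta_l$ is, up to isolated vertices, isomorphic to a subgraph of $\Gamma$. Hence $\Delta_l\in\C$.

Finally, apply Lemma~\ref{lem:labels} to the graphs $\Delta_l$ together with the cuts of $M_l$ by the sets
\[\{i:x\text{ has a neighbor in }Y_2\cap I_i\},\qquad x<l.\]
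Let $p\in G$ be the resulting condition, and put $Y:=Y_2\cap\bigcup_{i\in S(p)}I_i\in\F$. Then $Y\cap J_l$ has no edge inside an interval $I_i$ and no edge between two of them. If $x<l$ has a neighbor in $Y\cap J_l$, then it has one in $Y_2\cap I_i$ for every $i\in S(p)\cap M_l$. Since $x<l\leq i$, it is then adjacent to all of $Y\cap J_l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:extend}]
For (i), let $B_t$ be the intersection of those $X_n$ with $n\leq|t|$ that belong to $\E_{|t|}$, or $\omega$ if there are none. For any $p\in G$, the set $Y(p,\bar B)$ is almost contained in each $X_n$.

For (ii), note that by \eqref{eq:meets}, $\F*\R$ is a filter of infinite sets. Let $\Gamma\in\W$ be a $\C$-graph on $\omega$, and let $Y$ be given by Lemma~\ref{lem:blocks}. For each $x\in\omega$, choose $H_x\in\R$ with $\min H_x>x$ such that the statement ``$x$ has a neighbor in $Y\cap J_l$'' has the same truth value for all $l\in H_x$. Call $x$ \emph{heavy} if the statement is true for these $l$. Since $\R$ is Ramsey, there is $H\in\R$ such that
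\[l'\in\bigcap_{x\in J_l}H_x\qquad\text{whenever $l<l'$ are in $H$.}\]
For such $l<l'$, a point $x\in Y\cap J_l$ is adjacent to a point $y\in Y\cap J_{l'}$ if and only if $x$ is heavy. In particular, heavy points taken from different sets $Y\cap J_l$, $l\in H$, form a clique. As $\Gamma$ has no infinite clique, only finitely many of these sets contain a heavy point. After removing the corresponding $l$ from $H$, the set $Y\cap\bigcup_{l\in H}J_l\in\F*\R$ is independent.

Applying this to the cuts of $\omega$ shows that $\F*\R$ is an ultrafilter, and hence a $\C$-ultrafilter.
\end{proof}

\section{Arrow $P$-Points via Laver and Mathias Forcing}

The Laver and Mathias models are obtained from a model of \textsf{CH} by a countable support iteration of length $\omega_2$ of Laver forcing $\mathbb L$ and of Mathias forcing $\mathbb M$, respectively. In this section we show that the existence half of the previous proof also works in these models. We then apply both results to Hausdorff ultrafilters.

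\begin{thm}\label{thm:LM}
In the Laver model and in the Mathias model there is an arrow $P$-point.
\end{thm}

We regard the conditions of both forcings as trees. For $\mathbb L$ we use Laver trees of increasing sequences. A Mathias condition $\langle s,X\rangle$ is identified with the tree whose branches are the increasing enumerations of the sets $s\cup X'$ for $X'\in[X]^\omega$. Both forcings are proper and have the Laver property. They also have pure decision: a name for an element of a given finite set can be decided without changing the stem (see \cite[Sections~7.3 and~7.4]{BJ}).

\begin{lem}\label{lem:LM}
$\mathbb L$ and $\mathbb M$ satisfy (D) and (S).
\end{lem}

\begin{proof}
For $\mathbb L$, (S) is immediate. For (D), first decide the $\tau_i$ with $i$ at most the length of the stem, without changing the stem. Then go through the later levels in order, and use pure decision at each node $t$ to decide $\tau_{|t|}$. Each successor set is changed only finitely often, so the intersection is a Laver tree.

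For (S) in $\mathbb M$, start from $\langle s,X\rangle$. Choose infinite sets $X\supseteq X^0\supseteq X^1\supseteq\dots$ with strictly increasing minima $a_0<a_1<\dots$, such that $X^0\in\X_s$, and $X^{n+1}\in\X_t$ for each of the finitely many nodes $t$ that extend $s$ by elements of $\{a_0,\dots,a_n\}$ and end in $a_n$. Then $\langle s,\{a_n:n\in\omega\}\rangle$ works. For (D), decide the $\tau_i$ with $i<|s|$ without changing the stem. Then apply (S) to the families of those $X'$ for which $\langle t,X'\rangle$ decides $\tau_{|t|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LM}]
We check that Proposition~\ref{prp:extend} holds for $\mathbb L$ and $\mathbb M$, for every graph class $\C$. Put $M_l:=\{l\}$ and define $I_i$, $J_l=I_l$, $S(p)$ and $\F$ as before. Now $S(p)$ is cofinite. The proofs of \eqref{eq:meets} and of Lemma~\ref{lem:intervals} need only (D) and (S), so they go through by Lemma~\ref{lem:LM}. In Lemma~\ref{lem:blocks}, the set $Y_1$ from the first paragraph of the proof is already as required. The proof of Proposition~\ref{prp:extend} uses nothing else.

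Therefore we can construct $\U=\bigcup_{\alpha<\omega_2}\F_\alpha$ as in the proof of Theorem~\ref{thm:general}. The forcing, the definition of $\F(\bar\E)$ and the four cases of the recursion now make no reference to $\C$. So one and the same $P$-point $\U$ is a $\K_k$-ultrafilter for all $k\geq3$.
\end{proof}

The \emph{shift graph} has the pairs $\langle a,b\rangle$ with $a<b<\omega$ as its vertices, and it joins $\langle a,b\rangle$ to $\langle b,c\rangle$. It is triangle-free. So the finite graphs with a homomorphism into it form a graph class $\mathcal S\subseteq\K_3$. The next lemma restates the familiar fact that $f(\U)\neq g(\U)$ if and only if $f[B]\cap g[B]=\emptyset$ for some $B\in\U$.

\begin{lem}\label{lem:hausdorff}
An ultrafilter is Hausdorff if and only if it is an $\mathcal S$-ultrafilter.
\end{lem}

\begin{proof}
Let $\U$ be an $\mathcal S$-ultrafilter, and suppose that $f$ and $g$ differ on a set in $\U$. We may assume that $f<g$ on some $A\in\U$. Pull back the shift graph to $A$ along $x\mapsto\langle f(x),g(x)\rangle$. An independent $B\subseteq A$ in $\U$ satisfies $f[B]\cap g[B]=\emptyset$, so $f(\U)\neq g(\U)$.

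Conversely, let $\U$ be Hausdorff and let $\Gamma$ be an $\mathcal S$-graph on $\omega$. A homomorphism of $\Gamma\res n$ into the shift graph gives a map $n\times2\to\omega$, whose fibers define an equivalence relation on $n\times2$. Take a cluster point of these relations and number its classes. This gives $f,g\in\omega^\omega$ which differ everywhere, such that $g(x)=f(y)$ or $g(y)=f(x)$ for every edge $\{x,y\}$. Since $f(\U)\neq g(\U)$, some $B\in\U$ satisfies $f[B]\cap g[B]=\emptyset$, and $B$ is independent.
\end{proof}

\begin{cor}
There are Hausdorff $P$-points in the Laver and Mathias models. On the other hand, each of the following is consistent with $\mathfrak b=\mathfrak c=\aleph_2$:
\begin{enumerate}[label=(\roman*)]
\item There is no Hausdorff ultrafilter.
\item There is a Hausdorff $P$-point but no $3$-arrow ultrafilter.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:LM} and Lemma~\ref{lem:hausdorff}.

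For (i), let $\C$ be the class of finite bipartite graphs, so that every ultrafilter is a $\C$-ultrafilter. The Fubini square of an ultrafilter is not Hausdorff, as its two projections show. So (b) of Theorem~\ref{thm:general} fails for $\D=\mathcal S$, and therefore (a) fails in the model given by that theorem.

For (ii), note that every graph in $\mathcal S$ has an independent set containing at least a quarter of its vertices. Indeed, choose $X\subseteq\omega$ at random and take the vertices that are mapped to pairs $\langle a,b\rangle$ with $a\in X$ and $b\notin X$. By Erd\H{o}s~\cite{Erd}, there are finite triangle-free graphs with no independent set that large. Hence $\K_3\not\subseteq\mathcal S$, and we apply Lemma~\ref{lem:NR} and Theorem~\ref{thm:general} with $\C=\mathcal S$ and $\D=\K_3$.
\end{proof}

\section{Open Problems}

For an ideal $\mathcal I$ on $\omega$, an ultrafilter $\U$ is an \emph{$\mathcal I$-ultrafilter} if $f(\U)$ meets $\mathcal I$ for every $f\in\omega^\omega$.

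\begin{problem}
For which tall $F_\sigma$ ideals $\mathcal I$ and $\mathcal J$ is it consistent that there is an $\mathcal I$-ultrafilter but no $\mathcal J$-ultrafilter?
\end{problem}

Our proof of Proposition~\ref{prp:extend} is specific to graphs. An edge either lies inside one of the intervals $I_i$ or meets each of them at most once, and this already fails for triples.

Shelah~\cite{She} constructed models with a unique Ramsey ultrafilter and with a unique $P$-point, and \cite{HHS} gives a model with a unique $Q$-point. Our models control which classes of ultrafilters are nonempty, but not how many members they have.

\begin{problem}
Is it consistent that, up to isomorphism, there is exactly one Hausdorff ultrafilter?
\end{problem}

\end{document}
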